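\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QHD}{$\mathbb{Q}\mathrm{HD}$}

\title[Large nodes and rational homology disks]{Large nodes obstruct rational homology disk smoothings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beke's theorem on the nonexistence of \QHD\ smoothings for resolution graphs with a few nodes, all of them large. In the de Jong--van Straten picture of a \QHD\ smoothing any two marked points lie on a common curve, and a large node makes this impossible. The proof needs no classification of graphs, no reduction algorithm and no computer. It allows any number of nodes of any degree, and it also excludes symplectic \QHD\ fillings.
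\end{abstract}
\maketitle

\section{Introduction}
A smoothing of a normal complex surface singularity is a rational homology disk (\QHD) smoothing if its Milnor fiber has the rational homology of a point. Such smoothings are rare, and Wahl \cite{Wahl11} conjectured that only the known weighted homogeneous singularities have one. Write $d(w)$ for the degree and $e(w)$ for the framing of a vertex $w$ of the minimal good resolution graph. The vertex is a \emph{node} if $d(w)\geq3$, and a node is \emph{large} if $d(w)+e(w)\leq-2$. As a step towards the conjecture, Beke proved the following.

\begin{theorem}[{Beke \cite[Theorem 1.1]{Beke}}]\label{thm:beke}
Suppose that the resolution graph of a normal surface singularity has at least one node, and that all of its nodes are large. If there are at most three nodes, or at most four nodes all of degree $3$, then the singularity has no \QHD\ smoothing.
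\end{theorem}

\noindent The first sentence spells out the conventions of \cite[Section 3]{Beke}; both are necessary, by Example~\ref{ex:wahl}. We give a short proof of a stronger statement, in which nothing is assumed about the number of nodes or their degrees.

\begin{theorem}\label{thm:main}
Suppose that the resolution graph of a normal surface singularity has a large node, and that every other node $w$ satisfies $d(w)+e(w)\leq-1$. Then the singularity has no \QHD\ smoothing.
\end{theorem}

For the rational blowdown of Fintushel--Stern \cite{FS} one is interested in all symplectic \QHD\ fillings of the link. These can exist when there is no \QHD\ smoothing \cite{BPS}, but not for our graphs.

\begin{corollary}\label{cor:symp}
If the graph of a rational singularity is as in Theorem~\ref{thm:main}, then its link, with the canonical contact structure, has no weak symplectic \QHD\ filling.
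\end{corollary}

Stipsicz--Szab\'o--Wahl \cite{SSW} used Donaldson's theorem to confine the graphs with a \QHD\ smoothing to seven families. Within these, Bhupal--Stipsicz \cite{BS} settled the case of one node, and Wahl \cite[Section 8]{Wahl11} excluded most graphs with two nodes of degree $3$. Beke's proof of Theorem~\ref{thm:beke} also starts from the seven families. He applies a reduction algorithm to the picture deformations of de Jong--van Straten \cite{dJvS}, and eliminates the finitely many reduced graphs by computer.

Wahl's conjecture has since been proved in full. Beke--Park--Shin--Stipsicz \cite{BPSS} exclude all graphs with at least two nodes, by combining \cite{SSW} with Wahl's formula for the dimension of a smoothing component and a comparison of logarithmic cohomology groups. Park--Shin \cite{PS1} show that a singularity with a \QHD\ smoothing is weighted homogeneous, as an application of their positivity theorem for the Wahl defect. Either result, together with the weighted homogeneous classification \cite{BS,PS2}, implies Theorem~\ref{thm:main} and much more. Our contribution is an elementary proof that uses none of these results. They do not give Corollary~\ref{cor:symp} for graphs with several nodes; for the graphs of Theorem~\ref{thm:beke}, the passage to fillings through \cite{PlSt} is pointed out in \cite{Beke}.

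Like Beke, we use \cite{dJvS} to turn a \QHD\ smoothing into a finite configuration with equally many points and curves. The proof then has two steps. First we invert the incidence matrix, and see that any two points lie on a common curve (Proposition~\ref{prop:join}). Then we show that, with a large node as the root, some two points lie on no common curve (Proposition~\ref{prop:node}).

The first step adapts Ryser's argument \cite{Ryser} that the dual of a symmetric design is again a design. The sign pattern behind it is familiar from inverses of strictly ultrametric matrices \cite{MMS}, and invertibility of the incidence matrix is used for other purposes in \cite[Section 5]{dJvS} and \cite[Section 4]{Beke}. In the second step we sort the curves by the point in which they meet a curve on the root, a device we take from \cite[Section 3]{Beke}.

Section~\ref{sec:prelim} recalls what we need about graphs and picture deformations. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:examples} gives examples that show the role of the hypotheses.

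\subsection{Notation}
We put $c(w)=-e(w)-d(w)$, so a node is large when $c(w)\geq2$. In a tree $\Gamma$ with root $v$, let $h(w)$ be the number of vertices on the path from $v$ to $w$; thus $h(v)=1$. The last common vertex of the paths from $v$ to $w$ and from $v$ to $z$ is denoted $w\wedge z$. The components of $\Gamma\setminus\{v\}$ are called \emph{limbs}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Minimal rational graphs}\label{subsec:graphs}
A singularity with a \QHD\ smoothing is rational (see \cite[Section 2]{SSW}). The minimal resolution of a rational singularity is good, and its graph is a negative definite tree of rational curves with all framings at most $-2$. In such a tree, $c\geq0$ at vertices of degree $2$ and $c\geq1$ at leaves.

\begin{definition}
A negative definite tree with all framings at most $-2$ is \emph{minimal rational} if $c(w)\geq0$ for every vertex $w$.
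\end{definition}

These are the graphs of rational singularities with reduced fundamental cycle. Let $M$ be the negative of the intersection matrix. We recall a standard fact with its proof.

\begin{lemma}\label{lem:positive}
Every entry of $M^{-1}$ is positive.
\end{lemma}
\begin{proof}
Let $x$ be a column of $M^{-1}$, so that $Mx\geq0$, and split it into positive and negative parts, $x=x_+-x_-$. The off-diagonal entries of $M$ are nonpositive, so $0\leq x_-^TMx\leq-x_-^TMx_-$. As $M$ is positive definite, $x_-=0$. If $x$ vanished at a vertex, then $Mx\geq0$ would force it to vanish at the neighbors of that vertex, and hence everywhere.
\end{proof}

\subsection{Picture deformations}
We follow the terminology of \cite{Beke}.

\begin{definition}\label{def:comb}
Let $\Gamma$ be a minimal rational graph with a root $v$ such that $c(v)\geq1$. A \emph{combinatorial smoothing} $(P,\mathcal C)$ of $(\Gamma,v)$ consists of a finite set $P$ of \emph{points} and a family $\mathcal C$ of subsets of $P$, called \emph{curves}. Each curve is placed on a vertex, with $c(v)-1$ curves on $v$ and $c(w)$ curves on each $w\neq v$. For a curve $C$ on $w$ and a different curve $C'$ on $z$ (where $z=w$ is allowed) we require
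\begin{equation}\label{eq:incidence}
|C|=h(w)+1,\qquad |C\cap C'|=h(w\wedge z).
\end{equation}
\end{definition}

The following is our only input from the theory of picture deformations.

\begin{theorem}[{de Jong--van Straten \cite[Theorem 4.4, Lemma 4.7, Theorem 5.2]{dJvS}}]\label{thm:djvs}
Let $X$ be a rational singularity whose graph $\Gamma$ is minimal rational, and let $v$ be any vertex with $c(v)\geq1$. For every Milnor fiber $F$ of $X$ there is a combinatorial smoothing $(P,\mathcal C)$ of $(\Gamma,v)$ with $\chi(F)=1+|P|-|\mathcal C|$.
\end{theorem}

Here is the dictionary to \cite{dJvS}; see also \cite[Theorem 1.3 and Section 2]{PlSt}. Attach to the resolution one $(-1)$-curve for each curve prescribed in Definition~\ref{def:comb}, and take a disk transverse to each of these. The enlarged graph blows down to a smooth point, with $v$ contracted last, and the disks become smooth plane branches. A branch coming from $w$ passes through $h(w)+1$ centers of blowup, and shares $h(w\wedge z)$ of them with another branch coming from $z$. A picture deformation moves the branches to pairwise transverse disks, with $h(w)+1$ marked points on a disk coming from $w$, and with every intersection point marked. This gives \eqref{eq:incidence}. Every Milnor fiber is obtained from such a picture by blowing up a ball at the marked points and removing the proper transforms of the disks, which gives the Euler characteristic.

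\section{Combinatorial smoothings}\label{sec:proof}
In the next two propositions, $\Gamma$ is a minimal rational graph and $(P,\mathcal C)$ is a combinatorial smoothing of $(\Gamma,v)$.

\subsection{Curves through two points}
\begin{proposition}\label{prop:join}
If $|P|=|\mathcal C|$, then any two points lie on a common curve.
\end{proposition}
\begin{proof}
Let $J$ be the $\mathcal C\times P$ incidence matrix. Let $B$ be the $\mathcal C\times\Gamma$ matrix with entry $1$ if the curve is on the vertex, and $0$ otherwise. With $H=(h(w\wedge z))_{w,z\in\Gamma}$, the conditions \eqref{eq:incidence} read
\[
JJ^T=I+BHB^T.
\]

We first check that $H^{-1}=M-B^TB$. The matrix $B^TB$ is diagonal and counts the curves on each vertex. Give $v$ one auxiliary neighbor $o$, and extend each function $f$ on the vertices by $f(o)=0$. Then
\[
\bigl((M-B^TB)f\bigr)(w)=\sum_{u\text{ adjacent to }w}\bigl(f(w)-f(u)\bigr)\qquad(w\in\Gamma).
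\]
The column $f=h(\,\cdot\wedge z)$ of $H$ increases by $1$ along each edge of the path from $o$ to $z$, and is constant along all other edges. So the sum is $1$ for $w=z$ and $0$ otherwise, as required.

Thus $HM=I+HB^TB$, and therefore
\[
JJ^T(I-BM^{-1}B^T)=I+B\,(HM-I-HB^TB)\,M^{-1}B^T=I.
\]
Since $J$ is square, its right inverse $J^T(I-BM^{-1}B^T)$ is also a left inverse. That is,
\begin{equation}\label{eq:dual}
J^TJ=I+(B^TJ)^T\,M^{-1}\,(B^TJ).
\end{equation}
The invertible matrix $J$ has no zero column, so the columns of $B^TJ$ are nonnegative and nonzero. By Lemma~\ref{lem:positive}, every entry on the right of \eqref{eq:dual} is positive. The $(r,s)$ entry on the left is the number of curves through $r$ and $s$.
\end{proof}

\subsection{A large node as the root}
\begin{proposition}\label{prop:node}
Suppose that $v$ is a large node and that $c(w)\geq1$ for every other node $w$. Then some two points lie on no common curve.
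\end{proposition}
\begin{proof}
Assume that any two points lie on a common curve. There is a curve on every node, including $v$. There are at least three limbs, and each has a curve on it, because it contains a leaf of $\Gamma$. By \eqref{eq:incidence}, curves on $v$ have two points, curves on limbs have at least three, and
\begin{itemize}
\item[(a)] two different curves always meet, and they have more than one common point exactly when they are on the same limb.
\end{itemize}
Fix a curve $C_0=\{p,q\}$ on $v$. Every other curve contains exactly one of $p$ and $q$; call it a \emph{$p$-curve} or a \emph{$q$-curve} accordingly. We use our assumption in the following form.
\begin{itemize}
\item[(b)] If $Y_1,Y_2$ are $p$-curves on different limbs, then any $r\in Y_1\setminus\{p\}$ and $s\in Y_2\setminus\{p\}$ lie on a common $q$-curve.
\end{itemize}
Indeed, $Y_1\cap Y_2=\{p\}$, so $p,q,r,s$ are distinct, and a curve through $r$ and $s$ is not $C_0$. If it contained $p$, it would have two points in common with each $Y_i$, and so be on both limbs.

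\smallskip
\emph{Step 1: all $q$-curves are on one limb.}
Take curves on three different limbs. After exchanging $p$ and $q$ if necessary, two of them, $Y_1$ and $Y_2$, are $p$-curves. In particular $q$-curves exist, by (b). Let $Z,Z'$ be $q$-curves, possibly equal, and pick $r\in Z\cap Y_1$ and $s\in Z'\cap Y_2$. By (b) there is a curve $W$ containing $q,r,s$. Having at least three points, $W$ is on a limb. It shares $q,r$ with $Z$ and $q,s$ with $Z'$, so both $Z$ and $Z'$ are on that limb.

\smallskip
\emph{Step 2: there is no smallest $q$-curve.}
Choose $Y_1,Y_2$ anew, on two limbs other than the one found in Step 1. They are $p$-curves, and by (a) every $q$-curve meets each of them exactly once.

Let $Z$ be a $q$-curve with the fewest points. Since $|Y_i|\geq3$, we can pick $r\in Y_1$ and $s\in Y_2$ outside $Z\cup\{p\}$. Let $W$ be a $q$-curve through $r$ and $s$. It meets $Y_1\cup Y_2$ only in $r$ and $s$, so it misses the two points in which $Z$ meets $Y_1\cup Y_2$. If $Z$ is on the vertex $z$, $W$ is on $w$, and $u=z\wedge w$, we get
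\begin{equation}\label{eq:small}
h(u)=|Z\cap W|\leq|Z|-2\leq|W|-2.
\end{equation}
Hence $u$ is neither $z$ nor $w$. Also $u\neq v$, as $z$ and $w$ are in the same limb. The paths from $u$ to $v$, $z$ and $w$ therefore start along three different edges. So $u$ is a node, and there is a curve $U$ on it.

By \eqref{eq:small} we have $|U|=h(u)+1<|Z|$, so $U$ is a $p$-curve. By \eqref{eq:incidence}, each of $Z$ and $W$ contains all but one point of $U$, and that point must be $p$. Thus
\[
(U\setminus\{p\})\cup\{q\}\subset Z\cap W.
\]
The left side has $h(u)+1$ points and the right side has $h(u)$, a contradiction.
\end{proof}

\subsection{Smoothings and fillings}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:beke}]
Suppose that a singularity as in Theorem~\ref{thm:main} has a \QHD\ smoothing. Then it is rational. Its graph $\Gamma$ is minimal rational, since $c\geq1$ at the nodes by hypothesis, and $c\geq0$ elsewhere by Section~\ref{subsec:graphs}. Take a large node as the root $v$. The Milnor fiber has Euler characteristic $1$, so Theorem~\ref{thm:djvs} gives a combinatorial smoothing of $(\Gamma,v)$ with $|P|=|\mathcal C|$. Now Propositions~\ref{prop:join} and~\ref{prop:node} contradict each other. Theorem~\ref{thm:beke} is a special case.
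\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symp}]
The graph is again minimal rational, so the contact link is planar (see \cite[Section 1]{PlSt}). By Niederkr\"uger--Wendl \cite{NW}, every weak filling of a planar contact manifold is deformation equivalent to a blowup of a Stein filling. A \QHD\ contains no exceptional sphere, so it is enough to exclude Stein \QHD\ fillings.

Plamenevskaya--Starkston \cite[Theorems 1.4 and 1.5]{PlSt} show that every Stein filling is obtained by the construction described after Theorem~\ref{thm:djvs}, with symplectic disks in place of complex ones. The disks meet positively and transversely in marked points. They are joined to the branches by a smooth graphical homotopy, which preserves the pairwise intersection numbers and the number of marked points on each disk. Hence the conclusion of Theorem~\ref{thm:djvs} holds for every Stein filling $F$, and the preceding proof applies.
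\end{proof}

\section{Some graphs outside the hypotheses}\label{sec:examples}
\begin{example}\label{ex:wahl}
The singularity whose graph is a single vertex framed $-4$ has a \QHD\ smoothing. So does the one whose graph is a node framed $-4$ with three leaves framed $-3$; see \cite[(5.9.1), (5.9.2)]{Wahl81}. The first graph has no node, and the node of the second has $c=1$. Thus Theorem~\ref{thm:main} fails without a large node.
\end{example}

\begin{example}
Proposition~\ref{prop:node} also needs the condition on the other nodes. Join a vertex $v$ framed $-6$ to a vertex $u$ framed $-5$. Attach three leaves to $v$ and four leaves to $u$, all framed $-2$. Then $c(v)=2$ and $c(u)=0$.

Let $P$ consist of $p$, $q$ and the six edges of the complete graph $K_4$. On $v$ put the curve $\{p,q\}$. On the leaves at $v$ put the three perfect matchings of $K_4$, each with $p$ added. On the leaves at $u$ put the four triples of edges through a vertex of $K_4$, each with $q$ added. This is a combinatorial smoothing with eight points and eight curves, and any two points lie on a common curve. The proof of Proposition~\ref{prop:node} stops exactly where it asks for the curve $U$. By \cite{BPSS}, no singularity with this graph has a \QHD\ smoothing, but the conditions \eqref{eq:incidence} alone do not detect this.
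\end{example}

\end{document}
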